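\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\bH{{\mathbb H}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sL{{\cal L}}
\def\sH{{\cal H}}
\def\eps{\varepsilon}
\def\1{{\bf 1}}
\def\ls{\lesssim}
\def\gs{\gtrsim}

\begin{document}

\title{\Large\bf Uniform Global Heat Kernel Estimates for $\Delta+a^\alpha\Delta^{\alpha/2}$\\ in Half-space-like Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\ge1$ and $\alpha\in(0,2)$. We give explicit two-sided estimates for the Dirichlet heat kernel of $\Delta+a^\alpha\Delta^{\alpha/2}$ in every half-space-like $C^{1,1}$ open set, for all $t>0$ and uniformly in $a\in(0,\infty)$. The set need not be connected, and nothing is assumed about its path distance. We also determine the exact order of the kernel, with the same function in the upper and lower bounds. For large times this is done for every open set between two parallel half-spaces, with no boundary regularity and with constants depending only on $d$ and $\alpha$. For small $a$, large times begin at order $\log^3(1/a)$, and this order is optimal when $d\ge2$.
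\end{abstract}

\section{Introduction and Setup}

This paper takes up a problem left open by Chen, Kim and Song \cite{CKS}. They estimated the Dirichlet heat kernel of $\Delta+a^\alpha\Delta^{\alpha/2}$ for all times, uniformly for bounded $a$, in connected half-space-like $C^{1,1}$ sets whose path distance is comparable to the Euclidean one. They observed in \cite[Remark 1.6]{CKS} that their estimate fails for disconnected sets. We find the estimate that holds without these restrictions. We then remove the gap between the Gaussian factors in the two bounds and, for large times, the smoothness assumption.

Fix $d\ge1$ and $\alpha\in(0,2)$. For $a\ge0$ let $X^a=X^0+aY$, where $X^0$ is Brownian motion with generator $\Delta$ and $Y$ is an independent rotationally symmetric $\alpha$-stable process. We always write $\eps:=a^\alpha$. The generator of $X^a$ is $\sL=\Delta+\eps\Delta^{\alpha/2}$ and its L\'evy density is $\eps{\cal A}|z|^{-d-\alpha}$, with ${\cal A}={\cal A}(d,\alpha)$. For an open set $U$, let $\delta_U$ be the distance to $U^c$ and $\tau_U$ the exit time of $X^a$. The process killed at $\tau_U$ has a continuous symmetric transition density $p^a_U(t,x,y)$. Put
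$$
T:=a^{-2\alpha/(2-\alpha)},\qquad \phi(s):=s\wedge(s/a)^{\alpha/2},\qquad r_t:=\sqrt t\vee(\eps t)^{1/\alpha}.
$$
Then $\phi(r_t)=\sqrt t$, and $r_t=\sqrt t$ exactly when $t\le T$. For $a=0$ we have $T=\infty$ and $\phi(s)=s$. Define also
\begin{gather*}
J_t(z):=\frac{\eps t}{(r_t+|z|)^{d+\alpha}},\qquad \ell_t(x):=1\wedge\frac{\phi(\delta_U(x))}{\sqrt t},\\
u_t(x):=\P_x(\tau_U>t),\qquad m_t(x):=\frac1t\,\E_x[\tau_U\wedge t].
\end{gather*}
The weight $a$ and the set $U$ will be clear from the context.

Let $\bH_b=\{x_d>b\}$ and $\bH=\bH_0$. An open set $D$ is half-space-like if, up to an isometry, $\bH_b\subset D\subset\bH$ for some $b>0$. Brownian scaling replaces $(a,b)$ by $(ab^{(2-\alpha)/\alpha},1)$. Since we treat all $a>0$, we may and do assume that
$$
\bH_1\subset D\subset\bH,\qquad\hbox{and we put}\qquad F:=\{x_d\ge2\},\quad S:=D\setminus F.
$$
An open set is $C^{1,1}$ at scale $R$ if at each boundary point it has an inner and an outer tangent ball of radius $R$. Every $C^{1,1}$ open set in the sense of \cite{CKS} has this property for some $R$. Let $\rho(x,y)$ be the infimum of the lengths of curves from $x$ to $y$ in $D$, with $\inf\emptyset=\infty$. In this notation the main result of \cite{CKS} reads as follows.

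\begin{thm}[{\cite[Theorem 1.4]{CKS}}]\label{t:old}
Suppose that $D$ is $C^{1,1}$ and that $\rho(x,y)\le\lambda_0|x-y|$ on $D\times D$. For every $M>0$ there is $C\ge1$ such that for $a\in(0,M]$, $t>0$ and $x,y\in D$,
\begin{equation}\label{e:old}
C^{-1}\ell_t(x)\ell_t(y)h_C(t,x,y)\le p^a_D(t,x,y)\le C\ell_t(x)\ell_t(y)h_{1/C}(t,x,y),
\end{equation}
where $h_c(t,x,y):=\1_{\{t\le T\}}t^{-d/2}e^{-c|x-y|^2/t}+J_t(x-y)$.
\end{thm}

Global estimates in half-space-like sets were first obtained for stable processes by Chen and Tokle \cite{CT}. Later work has mainly enlarged the class of processes. Pure jump processes are treated in \cite{BGR14,KM}, and symmetric L\'evy processes with or without a Gaussian part are treated in the half-space in \cite{CK}. For processes with a Gaussian part, the estimates of \cite{CKS11} for bounded times and bounded sets were extended in \cite{CKS16,BK}, and to Lipschitz sets by Wang \cite{W25}. None of these results gives large time estimates that are uniform in $a$ when part of a half-space-like set is hard or impossible to reach without a jump.

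Two further quantities are needed in that situation. One is the depth
$$\rho_F(x):=\inf_{z\in F}\rho(x,z)\in[0,\infty].$$
The other measures the gain from leaving the boundary layer by a jump. With $s=1\vee(t\wedge T)$, it is
$$
\theta(t):=\begin{cases}1\wedge(\eps s^{(1-\alpha)/2})&\hbox{when }\alpha<1,\\ 1\wedge(\eps\log(1+s))&\hbox{when }\alpha=1,\\ 1\wedge\eps&\hbox{when }\alpha>1.\end{cases}
$$
Given $c,t>0$, let $\beta(x):=e^{-c(t\wedge\rho_F(x))}$ and $A(x):=\beta(x)+\theta(t)$, and define
\begin{align*}
\sH_c(t,x,y):={}&\1_{\{t\le T\}}t^{-d/2}\Big(\beta(x)\beta(y)e^{-c\rho(x,y)^2/t}+\theta(t)\big(A(x)+A(y)\big)e^{-c|x-y|^2/t}\Big)\\
&+\Big(A(x)A(y)+\frac{A(x)+A(y)}{\sqrt{1+t}}\Big)J_t(x-y).
\end{align*}
Here is our first main result.

\begin{thm}\label{t:main}
Suppose that $D$ is $C^{1,1}$ at scale $r_0$. There is $C=C(d,\alpha,r_0)\ge1$ such that for all $a>0$, $t>0$ and $x,y\in D$,
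$$
C^{-1}\ell_t(x)\ell_t(y)\sH_C(t,x,y)\le p^a_D(t,x,y)\le C\ell_t(x)\ell_t(y)\sH_{1/C}(t,x,y).
$$
\end{thm}

The next two theorems have the same function on both sides. We write $f\ls g$ if $f\le Cg$, and $f\asymp g$ if $f\ls g\ls f$. For $x,y\in\bH$ put
\begin{gather*}
\Xi_t(x,y):=\frac{1\wedge(x_dy_d/t)}{(1\wedge (x_d/\sqrt t))(1\wedge (y_d/\sqrt t))},\\
\Gamma_t(x,y):=\1_{\{t\le T\}}\,\Xi_t(x,y)\,t^{-d/2}e^{-|x-y|^2/(4t)}.
\end{gather*}
Let $t_a:=(1+\log(1/a))^3$ for $a\le1$ and $t_a:=a^{-\alpha}$ for $a\ge1$.

\begin{thm}\label{t:rough}
Let $D$ be any open set with $\bH_1\subset D\subset\bH$. For all $a>0$, $t\ge t_a$ and $x,y\in D$,
\begin{equation}\label{e:rough}
p^a_D(t,x,y)\asymp u_t(x)u_t(y)\Gamma_t(x,y)+\big(m_t(x)u_t(y)+u_t(x)m_t(y)\big)J_t(x-y),
\end{equation}
with constants depending only on $d$ and $\alpha$.
\end{thm}

For $C^{1,1}$ sets the exact order can be given for all times in terms of Brownian motion alone. Let
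$$
\chi(x):=\frac{\P_x(X^0\hbox{ hits $F$ before leaving }D)}{1\wedge\delta_D(x)},\qquad \omega(z):=(1+|z|)^{-d-\alpha},
$$
so that $\chi=1$ on $F$. Put $p_0:=p^0_D$ and
$$
p_{j+1}(t,x,y):=\int_0^t\!\int_D\!\int_D p_j(s,x,z)\,\omega(z-z')\,p_0(t-s,z',y)\,dz\,dz'\,ds .
$$

\begin{thm}\label{t:exact}
Suppose that $D$ is $C^{1,1}$ at scale $r_0$ and $a>0$. The following hold on $D\times D$, with constants depending only on $d,\alpha,r_0$.
\begin{description}
\item{\rm(i)} If $a\ge1$ or $t\le1$, then
\begin{equation}\label{e:simple}
p^a_D(t,x,y)\asymp\1_{\{t\le T\}}p^0_D(t,x,y)+\ell_t(x)\ell_t(y)J_t(x-y).
\end{equation}
If $\rho_F$ is bounded, this holds for all $a$ and $t$, with constants depending also on $\sup\rho_F$.
\item{\rm(ii)} If $a\le1$ and $1\le t\le t_a$, then $p^a_D\asymp p_0+\eps p_1+\eps^2p_2$.
\item{\rm(iii)} If $a\le1$ and $t\ge t_a$, then \eqref{e:rough} holds with
$$u_t\asymp(\chi+\theta(t))\,\ell_t,\qquad m_t\asymp(\chi+\theta(t)+t^{-1/2})\,\ell_t.$$
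\end{description}
\end{thm}

\begin{remark}\rm
(i) Under the hypothesis of Theorem \ref{t:old} we have $\rho_F\le2\lambda_0$, so $A\asymp\beta\asymp1$. Theorem \ref{t:main} then gives \eqref{e:old} with $M=\infty$, and \eqref{e:simple} sharpens it.

(ii) The path distance hypothesis is also necessary for \eqref{e:old} to hold uniformly in $a\in(0,1]$. Indeed, Theorem \ref{t:main} with $x=y$, $t=2T$ and $a\to0$ shows that \eqref{e:old} forces $\rho_F$ to be bounded. Since $F$ is convex,
\begin{equation}\label{e:rho}
\rho(x,y)\le|x-y|+2\rho_F(x)+2\rho_F(y),
\end{equation}
and in a $C^{1,1}$ set $\rho(x,y)\ls|x-y|$ for nearby points.

(iii) The example in \cite[Remark 1.6]{CKS} is the union of a half-space and a ball. For $x,y$ in the ball, $a\le1$ and $t\ge t_a$, we obtain
$$p^a_D(t,x,y)\asymp\theta(t)^2\,\delta_D(x)\delta_D(y)\,t^{-1}r_t^{-d}.$$
The dependence on $a$ changes form at $\alpha=1$.

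(iv) For non-smooth sets we do not give two-sided estimates when $t<t_a$. Proposition \ref{p:sharp} shows that \eqref{e:rough} can fail at times $o(\log^3(1/a))$, even in a connected $C^{1,1}$ set.
\end{remark}

The main difficulty is that the method of \cite{CT,CKS}, which moves $x$ and $y$ a unit distance inward, is no longer uniform in $a$. We instead observe the process at times of unit spacing and cut the path at its first and last visits to $F$. The middle piece is governed by the half-space kernel. Each end piece is either a short displacement or is comparable to a single jump. The Gaussian constant $1/4$ is kept by making the errors additive and absorbing them into jump terms.

Below, $c$ and $C$ are positive constants whose values may change, also inside exponents. Unless stated otherwise they depend only on $d$ and $\alpha$, and in Sections \ref{s:smooth} and \ref{s:sharp} also on $r_0$. They never depend on $a$.

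\section{Preliminary estimates}

In this section $a\ge0$ and $U$ is an arbitrary open set. Put $q_t(z):=r_t^\alpha(r_t+|z|)^{-d-\alpha}$. We use the following elementary facts without comment:
$$
\int q_t\asymp1,\qquad q_s*q_t\ls q_{s\vee t},\qquad\omega*\omega\ls\omega,\qquad J_t\le q_t\ \hbox{ with equality for }t\ge T.
$$
Also $u_t\le m_t$, $m_t$ decreases in $t$, and $tm_t$ increases.

For $N\ge1$ there is a smooth $f:\R^d\to[0,1]$ with $f(x)=0$, $f=1$ off $B(x,Nr_t)$ and $|\sL f|\ls(Nr_t)^{-2}+\eps(Nr_t)^{-\alpha}\le2N^{-\alpha}/t$. So Dynkin's formula gives
\begin{equation}\label{e:exit}
\P_x\big(\tau_{B(x,Nr_t)}\le\tau_U\wedge t\big)\ls N^{-\alpha}m_t(x).
\end{equation}
The first lemma uses the exit decomposition of \cite{BGR10,CKS11}.

\begin{lemma}\label{l:up}
For $t>0$ and $x,y\in U$,
$$
p^a_U(t,x,y)\ls m_t(x)m_t(y)\big(r_t^{-d}e^{-c|x-y|/r_t}+J_t(x-y)\big)\ls m_t(x)m_t(y)q_t(x-y).
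$$
\end{lemma}

\pf Write $r=r_t$ and $\bar p(z)=r^{-d}e^{-c|z|/r}+J_t(z)$. For $a>0$ the free density $p^a(s,\cdot)$ is the convolution of a Gaussian and a stable density, both radially decreasing. It is at most the supremum of either one, and its value at $z$ is at most the sum of their values at $z/2$. Hence $p^a(t/2,\cdot)\ls r^{-d}$, and $\sup_{s\le t}p^a(s,z)\ls\bar p(z)$ for $|z|\ge r$. These bounds are clear for $a=0$.

If $|x-y|\le4r$, the semigroup property gives $p^a_U(t,x,y)\ls u_{t/2}(x)r^{-d}$. Otherwise apply the strong Markov property at the exit time from $U\cap B(x,r)$. Exits into $B(x,|x-y|/2)$ contribute at most $Cm_t(x)\bar p(x-y)$, by \eqref{e:exit}. Any other exit is a jump of length at least $|x-y|/4$. By the L\'evy system and $\int p^a_U(s,z,y)dz\le1$, these exits contribute at most $C\eps|x-y|^{-d-\alpha}\E_x[\tau_U\wedge t]$.

Thus $p^a_U(t,x,y)\ls m_t(x)\bar p(x-y)$ in all cases. Apply this at time $t/2$ from both $x$ and $y$, and convolve. \qed

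\begin{lemma}\label{l:low}
If $u_t(y)\ge\kappa m_t(y)$ with $\kappa>0$, then for all $x\in U$,
$$p^a_U(t,x,y)\ge c(\kappa)\,m_t(x)m_t(y)J_t(x-y).$$
\end{lemma}

\pf Let $r=r_t$, $N\ge1$ and $k(z)=\eps{\cal A}(Nr+|z|)^{-d-\alpha}$. Its integral $\lambda$ is at most $CN^{-\alpha}/t$. Write $X^a=X'+Z$, where $Z$ is compound Poisson with L\'evy density $k$ and $X'$ is an independent symmetric L\'evy process, with killed density $p'_U$. Keeping only the paths on which $Z$ jumps once, we get
$$
p^a_U(t,x,y)\ge e^{-\lambda t}\int_0^t\!\iint p'_U(s,x,z)k(z-z')p'_U(t-s,y,z')\,dz\,dz'\,ds .
$$
This holds for every $y$, since the left side is continuous and the right side is lower semicontinuous.

The probability that $Z$ jumps in $[0,\tau_U\wedge t]$ is at most $\lambda tm_t(x)$. With \eqref{e:exit} this gives, for $s\le t$,
$$
e^{-\lambda s}\int_{B(x,Nr)}p'_U(s,x,z)dz\ge u_s(x)-CN^{-\alpha}m_t(x).
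$$
Take $N=N(\kappa)$ large. Then the right side has integral at least $tm_t(x)/2$ over $s\in(0,t)$, and with $y$ in place of $x$ it is at least $\kappa m_t(y)/2$. Finally, $tk(z-z')\ge c(N)J_t(x-y)$ on $B(x,Nr)\times B(y,Nr)$. \qed

The next proof uses the renewal function as a barrier, an idea of Kim, Song and Vondra\v cek developed in \cite{BGR15}. We give the details because the constants must be uniform in $a\in[0,\infty)$.

\begin{lemma}\label{l:surv}
If $U$ is $C^{1,1}$ at scale $R$ and $t\le N\phi(R)^2$, then $u_t\asymp m_t\asymp\ell_t$ on $U$, with constants depending only on $d,\alpha,N$. In particular this holds for all $t>0$ when $U=\bH$.
\end{lemma}

\pf Let $V_1$ be the renewal function of the ladder height process of a coordinate of $X^1$, extended by zero to $(-\infty,0]$. It is harmonic on $(0,\infty)$ for that coordinate \cite{Sil}. Its derivative is completely monotone, and $V_1'(s)\asymp1\wedge s^{\alpha/2-1}$; see \cite{KSV} and \cite[(2.1)]{CKS}. Put $V(s)=\sqrt T\,V_1(s/\sqrt T)$, and $V(s)=s\vee0$ if $a=0$. Then $V$ is subadditive. On $(0,\infty)$ it is smooth and concave, with $V\asymp\phi$ and $V'\ls1$. Moreover $\sL$ annihilates $V(x_d)$ on $\bH$.

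{\it Step 1.} Let $G$ be a ball of radius $R$ or the complement of its closure, and let $g=V(\delta_G)$. We claim that
\begin{equation}\label{e:Lg}
|\sL g(x)|\ls1/V(R)\qquad\hbox{when }0<\delta:=\delta_G(x)\le R/2.
\end{equation}
Let $e=\nabla\delta_G(x)$ and compare $g(x+z)$ with $V(\delta+e\cdot z)$, which is annihilated by $\sL$ at $z=0$. Their Laplacians at $z=0$ differ by at most $C/R$.

For $|z|\le s\le R/4$, the signed distance from $x+z$ to $\partial G$ is within $\eta:=2s^2/R$ of $\delta+e\cdot z$. By subadditivity,
\begin{align*}
\int_{|z|\le s}|g(x+z)-V(\delta+e\cdot z)|dz&\ls s^{d-1}\int_{-s}^s\big(V(\delta+\xi+\eta)-V(\delta+\xi-\eta)\big)d\xi\\
&\le2\eta s^{d-1}V(2s).
\end{align*}
Since $\sqrt\eps\,V(s)\ls s^{\alpha/2}$, the shell $s/2<|z|\le s$ contributes at most $C\sqrt\eps\,s^{1-\alpha/2}/R$ to the difference of the nonlocal terms. The dyadic shells sum to at most $C\sqrt\eps\,R^{-\alpha/2}$. The same bound holds for $|z|>R/4$, where both functions are at most $V(3|z|)$. As $1/\phi(R)=R^{-1}\vee\sqrt\eps\,R^{-\alpha/2}$, this proves \eqref{e:Lg}.

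{\it Step 2.} Take $\lambda>0$ if $G$ is a ball and $\lambda<0$ otherwise, so that $e^{\lambda g}$ is bounded. Suppose $|\lambda|\ge\Lambda/V(R)$ with $\Lambda\ge2$. Then $\delta\le R/2$ on $W:=\{0<g<1/|\lambda|\}$.

The function $e^v-1-v$ is nonnegative, and is at least $cv^2$ for $|v|\le1$. The rate of jumps from $x\in W$ to $G^c$ is at least $c\eps\delta^{-\alpha}$. Therefore, on $W$,
$$
e^{-\lambda g}\sL e^{\lambda g}\ge\lambda\sL g+c\lambda^2\big(V'(\delta)^2+\eps\delta^{-\alpha}V(\delta)^2\big)\ge c\lambda^2-C|\lambda|/V(R).
$$
Fix $\Lambda=\Lambda(d,\alpha)$ large. Dynkin's formula on an exhaustion of $W$ gives
\begin{equation}\label{e:bar}
\E_xe^{\lambda g(X^a_{\tau_W})}\ge e^{\lambda g(x)}+c\lambda^2\E_x\tau_W,\qquad x\in W.
\end{equation}

{\it Step 3.} Given $x\in U$, let $G\supset U$ be the exterior of the outer ball at a boundary point nearest to $x$. If $\sqrt t\le V(R)/\Lambda$, take $\lambda=-1/\sqrt t$. For $x\in W$, \eqref{e:bar} yields
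$$m_t(x)\le t^{-1}\E_x\tau_W+\P_x(X^a_{\tau_W}\in G)\ls g(x)/\sqrt t.$$
For $x\notin W$ this bound on $m_t(x)$ is trivial. By monotonicity in $t$, we get $m_t\ls\ell_t$ for all $t\le N\phi(R)^2$.

For the lower bound, independence and scaling of $X^0$ and $Y$ give $\P_0(\tau_{B(0,\eta r_t)}>t)\ge c(\eta)$ for each $\eta>0$. Put $R'=R\wedge r_t\asymp r_t$. We may thus assume $\delta_U(x)<R'$. Let $G\subset U$ be a ball of radius $R'$ with $\delta_G(x)=\delta_U(x)$, and take $\lambda=\Lambda/V(R')$.

On $G\setminus W$ we have $\delta_G\gs r_t$, because $V(s)/V(R')\ls(s/R')^{\alpha/2}$ for $s\le R'$. Hence $u_t\gs1$ there. If $x\in W$, then \eqref{e:bar} gives $\P_x(X^a_{\tau_W}\in G)\ge e^{-\Lambda}\lambda g(x)$. The strong Markov property now gives $u_t(x)\gs\ell_t(x)$. \qed

\section{Heat kernel estimates on half-space}

In this section we find the exact order of $p^a_\bH$ and study how it changes under small shifts. We begin with an additive comparison that will also be applied to $D$. Duhamel's formula was used for nonlocal perturbations of $\Delta$ on $\R^d$ in \cite{W15}, and of the Dirichlet fractional Laplacian in \cite{CY}.

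\begin{prop}\label{p:duh}
Suppose that $m_s\le C_0\ell_s$ on $U$ for all $s\le t$, both for the weight $a$ and for the weight $0$. If $t\le2T$, then
\begin{equation}\label{e:add}
|p^a_U(t,x,y)-p^0_U(t,x,y)|\ls\ell_t(x)\ell_t(y)J_t(x-y).
\end{equation}
If also $u_t\ge\ell_t/C_0$ for the weight $a$, then \eqref{e:simple} holds for $U$ at time $t$, whether or not $t\le2T$. The constants depend only on $d,\alpha,C_0$.
\end{prop}

\pf For $s\le2T$ we have $r_s\asymp\sqrt s$ and $\ell_s\asymp1\wedge(\delta_U/\sqrt s)$. We use these expressions in proving \eqref{e:add}. Let $v_s=p^0_U(s,\cdot,y)$, extended by zero. We first show that
\begin{equation}\label{e:frac}
|\Delta^{\alpha/2}v_s(z)|\ls\ell_s(y)\,\ell_s(z)^{-\alpha/2}s^{-\alpha/2}q_s(z-y),\qquad z\in U.
\end{equation}
Put $l=\ell_s(z)$, $b=l\sqrt s/2$ and $Q=\ell_s(y)q_s(z-y)$. By Lemma \ref{l:up}, $v\ls lQ$ on $(s-b^2,s]\times B(z,b)$. Interior estimates for the heat equation give $|\nabla^2v_s|\ls lQb^{-2}$ on $B(z,b/2)$.

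In the singular integral, the increments $|\xi|<b/2$ and the term $-v_s(z)$ for the other increments therefore contribute at most $ClQb^{-\alpha}$. For $b/2\le|\xi|\le\sqrt s$ we have $v_s(z+\xi)\ls Q(|\xi|/\sqrt s)^{\alpha/2}$, which contributes at most $CQ(b\sqrt s)^{-\alpha/2}$. The range $|\xi|>\sqrt s$ contributes at most $CQs^{-\alpha/2}$, since $q_s*q_s\ls q_s$. As $l^{1-\alpha}\le l^{-\alpha/2}$, we obtain \eqref{e:frac}.

Both killed processes have Dirichlet forms with domain $H^1_0(U)$. The forms differ by $\eps{\cal E}$, where ${\cal E}$ is the form of $Y$. With $f=p^a_U(t-s,x,\cdot)$, it follows that
$$
\frac{d}{ds}\int p^a_U(t-s,x,z)v_s(z)dz=\eps{\cal E}(f,v_s)=-\eps\int_Uf\,\Delta^{\alpha/2}v_s\,dz .
$$
To justify the last equality, replace $f$ by $(f-\eta)^+$, which has compact support in $U$ by Lemma \ref{l:up}, and let $\eta\downarrow0$ using \eqref{e:frac}. Integrating in $s$, we bound the left side of \eqref{e:add} by a constant times
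$$
\eps\int_0^t\ell_{t-s}(x)\ell_s(y)\int_U\frac{\ell_{t-s}(z)}{\ell_s(z)^{\alpha/2}}\,q_{t-s}(x-z)\,s^{-\alpha/2}q_s(z-y)\,dz\,ds .
$$

For $s>t/2$, the fraction is at most $(t/(t-s))^{\alpha/4}$, and $\ell_{t-s}(x)\le(t/(t-s))^{1/2}\ell_t(x)$. Since $1/2+\alpha/4<1$, this range contributes at most
\begin{equation}\label{e:target}
C\eps t^{1-\alpha/2}\ell_t(x)\ell_t(y)q_t(x-y)\asymp\ell_t(x)\ell_t(y)J_t(x-y).
\end{equation}

For $s\le t/2$, the fraction is at most a constant times
$$
\frac{\ell_t(z)}{\ell_s(z)}\le\Big(1\wedge\frac{\delta_U(y)+\sqrt s}{\sqrt t}\Big)+\Big(1\wedge\frac{|z-y|}{\sqrt t}\Big).
$$
The first summand times $\ell_s(y)$ is at most $2\ell_t(y)$, which leads to \eqref{e:target} again. For the second, consider $(1\wedge(|\xi|/\sqrt t))s^{-\alpha/2}q_s(\xi)$. Its integral is at most $C(st)^{-\alpha/4}$, and for $|\xi|>\sqrt t$ it is at most $Ct^{-\alpha/2}q_t(\xi)$. So its convolution with $q_t$ is at most $C(st)^{-\alpha/4}q_t$. Using $\ell_s(y)\le(t/s)^{1/2}\ell_t(y)$ and integrating in $s$, we get \eqref{e:target} once more. This proves \eqref{e:add}.

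Under the additional hypothesis, Lemma \ref{l:low} gives $p^a_U\gs\ell_t(x)\ell_t(y)J_t(x-y)$. Combine this with \eqref{e:add} if $t\le T$, and with Lemma \ref{l:up} if $t>T$. \qed

Recall that $p^0_\bH(t,x,y)=(4\pi t)^{-d/2}e^{-|x-y|^2/(4t)}(1-e^{-x_dy_d/t})$. So Lemma \ref{l:surv} and Proposition \ref{p:duh} give, for all $a\ge0$ and $t>0$,
\begin{equation}\label{e:half}
p^a_\bH(t,x,y)\asymp\ell_t(x)\ell_t(y)\Psi_t(x,y),\qquad\Psi_t(x,y):=\Gamma_t(x,y)+J_t(x-y).
\end{equation}

\begin{lemma}\label{l:shift}
Let $x,x',y\in\bH$, $r=r_t$ and $t/2\le s\le t$.
\begin{description}
\item{\rm(i)} $\Psi_s(x,y)\ls\Psi_t(x,y)\ls q_t(x-y)$, and $\Psi_t(x,y)\gs r^{-d}$ if $|x-y|\le4r$.
\item{\rm(ii)} If $|x-x'|\le4r$, then $\Psi_t(x',y)\ls\Psi_t(x,y)+r^{-2}|x-x'|^2q_t(x-y)$.
\item{\rm(iii)} If $0<a\le1$, $t\ge t_a$ and $(t-s)\vee|x-x'|\le Nt^{1/3}$, then $\Psi_s(x',y)\asymp\Psi_t(x,y)$, with constants depending also on $N$.
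\end{description}
\end{lemma}

\pf Put $\xi=x_d/\sqrt t$, $\xi'=x'_d/\sqrt t$, $\zeta=y_d/\sqrt t$ and $Z=1+|x-y|/\sqrt t$. Then
$$\Xi_t(x,y)=1\vee(\xi^{-1}\wedge\zeta)\vee(\zeta^{-1}\wedge\xi)\le Z,\qquad\Xi_s\asymp\Xi_t,$$
and (i) follows. The term $J$ changes by a bounded factor under the shifts in (ii) and (iii). By (i) we may therefore assume $t\le T$.

We claim that, with constants depending on $N$,
\begin{equation}\label{e:stab}
\Gamma_s(x',y)\asymp\Gamma_t(x,y)\quad\hbox{if }|x-x'|\le N\sqrt t/Z\hbox{ and }t-s\le Nt/Z^2 .
\end{equation}
The exponents differ by a bounded amount. If $\Xi_t(x,y)=\xi^{-1}\wedge\zeta>1$, then $\zeta\le Z$ and so $\xi'\le(1+N)(\xi\vee\zeta^{-1})$. If $\Xi_t(x,y)=\zeta^{-1}\wedge\xi$, use $\xi\le\xi'+N$. In all cases $\Xi_t(x,y)\le(1+N)\Xi_t(x',y)$. Exchanging $x$ and $x'$ proves \eqref{e:stab}.

For (ii), use \eqref{e:stab} if $|x-x'|\le\sqrt t/Z$. Otherwise
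$$\Gamma_t(x',y)\ls Z^{-2}q_t(x-y)\le t^{-1}|x-x'|^2q_t(x-y).$$
For (iii), use \eqref{e:stab} if $|x-y|\le6t^{2/3}$. Otherwise both Gaussian terms are at most
$$Ce^{-|x-y|^2/(16t)}q_t(x-y)\le C\eps q_t(x-y)\le CJ_t(x-y),$$
because $t\ge t_a$ implies $t\ge1$ and $\eps\ge e^{-\alpha t^{1/3}}$. \qed

\section{Large time heat kernel estimates on half-space-like open sets}\label{s:rough}

In this section $D$ is any open set with $\bH_1\subset D\subset\bH$, and $\ell,u,m$ refer to $D$. For $z\in F$ we have $z_d/2\le z_d-1\le\delta_D(z)\le z_d$. Comparing $D$ with $\bH_1$ and $\bH$, we get from \eqref{e:half} and Lemma \ref{l:surv} that for all $a\ge0$, $s>0$ and $z,z'\in F$,
\begin{equation}\label{e:F}
p^a_D(s,z,z')\asymp\ell_s(z)\ell_s(z')\Psi_s(z,z'),\qquad u_s(z)\asymp m_s(z)\asymp\ell_s(z).
\end{equation}

Until the proof of Theorem \ref{t:rough}, let $0\le a\le1$ and $t\ge1$. Put
\begin{gather*}
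n=\lfloor t\rfloor,\qquad\sigma=t/n\in[1,2),\qquad P=p^a_D(\sigma,\cdot,\cdot),\\
w=m_1,\qquad K(x,y)=w(x)w(y)\omega(x-y).
\end{gather*}
Products of kernels are compositions on $D$. Note that $K^2\ls K$. By Lemmas \ref{l:up} and \ref{l:low},
\begin{align}
P(x,y)&\ls w(x)w(y)\big(e^{-c|x-y|}+\eps\omega(x-y)\big),\qquad P^l\ls lK\quad(l\ge1),\label{e:Pup}\\
P(x,z)&\gs\eps w(x)\omega(x-z)\qquad(z\in F).\label{e:Plow}
\end{align}
The last coordinate of $X^a_\sigma$ has density at most $(4\pi)^{-1/2}$, so
\begin{equation}\label{e:slab}
\int_SP(x,z)dz\le\pi^{-1/2}<1.
\end{equation}

Define symmetric kernels by $M_1=P$ and $M_{k+1}=M_k\1_SP$. Splitting according to the first and last of the times $\sigma,\dots,(n-1)\sigma$ at which the path is in $F$, we have
\begin{equation}\label{e:dec}
p^a_D(t,\cdot,\cdot)=P^n=M_n+\sum_{i,j\ge1,\ i+j\le n}M_i\1_FP^{n-i-j}\1_FM_j ,
\end{equation}
where the zeroth power of $P$ is the identity.

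\begin{lemma}\label{l:M}
{\rm(i)} Let $P'$ be a symmetric kernel that satisfies \eqref{e:slab}, $0\le P'\ls K$ and $|P-P'|\ls\eps K$. Define $M'_k$ from $P'$ as above. Then $|M_k-M_k'|\ls\eps e^{-ck}K$.

{\rm(ii)} $M_k(x,y)\ls e^{-ck}w(x)w(y)\big(e^{-c|x-y|}+\eps\omega(x-y)\big)$.
\end{lemma}

\pf A chain of $k$ steps from $x$ to $y$ has a step of length at least $|x-y|/k$. Bound that step by its supremum. Integrate the steps before it from $x$ and those after it from $y$, using \eqref{e:slab}. This gives
$$M_k(x,y)\ls k\,\omega\big((x-y)/k\big)\pi^{-(k-1)/2}\ls e^{-ck}\omega(x-y).$$
Writing $M_k=P\1_SM_{k-2}\1_SP$ for $k\ge3$, we get $M_k\ls e^{-ck}K$. The same holds for $M_k'$. Now (i) follows from
$$M_k-M_k'=\sum_{i=1}^kM_{i-1}\1_S(P-P')\1_SM'_{k-i},$$
in which the factors $M_0\1_S$ and $\1_SM'_0$ are omitted.

For (ii), apply (i) to $P'(x,y)=P(x,y)\wedge Cw(x)w(y)e^{-c|x-y|}$, with the constants of \eqref{e:Pup}. The quotient $M_k'(x,y)/(w(x)w(y))$ is bounded both by $Ce^{-ck}$ and by $C^ke^{-c|x-y|}$. A geometric mean with small weight on the second bound gives $Ce^{-ck-c|x-y|}$. \qed

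Define $\nu_x(dz):=\eps w(x)\omega(x-z)\1_F(z)dz$ and
$$
I(x):=\sum_{k\ge1}\int_FM_k(x,z)\ell_t(z)dz,\qquad I_\nu(x):=\int\ell_t\,d\nu_x .
$$
Write $r=r_t\ge1$. For $x\in\bH$, the ball $B(x+3re_d,r)$ lies in $F\cap B(x,4r)$, and $\ell_t=1$ on it. With \eqref{e:Plow} this gives
\begin{equation}\label{e:I}
I(x)\gs I_\nu(x)\ge\int_{B(x,4r)}\ell_t\,d\nu_x\gs\eps w(x)r^{-\alpha}.
\end{equation}

\begin{lemma}\label{l:um}
We have $I\ls u_t\ls I+e^{-ct}w$ and $m_t\asymp I+w/t$.
\end{lemma}

\pf Split according to the first $k\ge1$ with $X^a_{k\sigma}\in F$. Requiring survival for a further time $t$ gives $u_t\gs I$, by \eqref{e:F}. For $1\le l\le n$, the same splitting gives
\begin{align*}
u_{l\sigma}(x)&\le\sum_{k\le l/2}\int_FM_k(x,z)u_{l\sigma/2}(z)dz+\int_DM_{\lfloor l/2\rfloor+1}(x,z)dz\\
&\ls(n/l)^{1/2}I(x)+e^{-cl}w(x).
\end{align*}
Take $l=n$ to bound $u_t$, and sum over $l$ to get $tm_t\ls tI+w$. Conversely, $m_t\ge u_t\vee(w/t)$. \qed

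\begin{lemma}\label{l:nu}
For $x\in D$ and $y\in\bH$,
\begin{align}
\int\ell_t(z)\Psi_t(z,y)\nu_x(dz)&\asymp I_\nu(x)\Psi_t(x,y)+t^{-1}w(x)J_t(x-y),\label{e:nu1}\\
\int\ell_t(z)J_t(z-y)\nu_x(dz)&\asymp I_\nu(x)J_t(x-y).\label{e:nu2}
\end{align}
\end{lemma}

\pf Put $E=t^{-1}w(x)J_t(x-y)=\eps w(x)r^{-\alpha}q_t(x-y)$. Outside $B(x,4r)$ we have
$$\nu_x(dz)\ls\eps w(x)r^{-\alpha}q_t(x-z)dz.$$
With \eqref{e:I}, this shows that $I_\nu(x)\asymp\int_{B(x,4r)}\ell_t\,d\nu_x$ and proves \eqref{e:nu2}. It also shows that the outer region contributes at most $CE$ to \eqref{e:nu1}.

On $B(x,4r)$ apply Lemma \ref{l:shift}(ii) in both directions, and note that
$$\int_{B(x,4r)}r^{-2}|x-z|^2\nu_x(dz)\ls\eps w(x)r^{-\alpha}.$$
If $L$ denotes the left side of \eqref{e:nu1}, we obtain
$$L\ls I_\nu(x)\Psi_t(x,y)+E\qquad\hbox{and}\qquad I_\nu(x)\Psi_t(x,y)\ls L+E.$$
Finally, integration over $B(y+3re_d,r)$ and Lemma \ref{l:shift}(i) give $L\gs E$. \qed

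\noindent{\bf Proof of Theorem \ref{t:rough}.} Let $a_0=a_0(d,\alpha)\in(0,1)$ be the constant chosen below. Suppose first that $a\ge a_0$. Then $t\ge t_a$ implies $r=r_t\ge1$ and $t\gs T$, so $\Gamma_t\ls q_t\asymp J_t$. Apply Lemma \ref{l:low} with $y\in B(x+3re_d,r)$ and integrate in $y$. This gives $u_t(x)\gs m_t(x)$ for every $x\in D$. Now \eqref{e:rough} follows from Lemmas \ref{l:up} and \ref{l:low}.

Let $a<a_0$, and recall that $\eps\ge e^{-\alpha t^{1/3}}$. By Lemma \ref{l:M}(ii), there is $N=N(d,\alpha)\ge1$ such that, with $\Lambda=Nt^{1/3}$,
$$M_k(x,z)\ls\eps e^{-ck}w(x)\omega(x-z)\qquad\hbox{whenever }k\vee|x-z|\ge\Lambda.$$
Choose $a_0$ so that $\Lambda\le n/4$ for all $t\ge t_{a_0}$. Put
$$\mu_x(dz):=\nu_x(dz)+\sum_{k\le\Lambda}M_k(x,z)\1_{F\cap B(x,\Lambda)}(z)dz.$$
By the preceding bound and \eqref{e:Plow},
\begin{equation}\label{e:mu}
\sum_{k\ge1}M_k(x,z)\1_F(z)dz\ls\mu_x(dz)\ls\sum_{k\le\Lambda}M_k(x,z)\1_F(z)dz .
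\end{equation}
In particular, $\int\ell_t\,d\mu_x\asymp I(x)$.

Let $\Sigma$ be the sum of the terms in \eqref{e:dec} with $i+j\le n/2$. Then
$$
\Sigma(x,y)\asymp\iint\ell_t(z)\ell_t(z')\Psi_t(z,z')\,\mu_x(dz)\mu_y(dz').
$$
The upper bound follows from \eqref{e:F}, \eqref{e:mu} and Lemma \ref{l:shift}(i). For the lower bound, keep only $i,j\le\Lambda$ and use Lemma \ref{l:shift}(iii).

Lemma \ref{l:shift}(iii) also gives $\Psi_t(z,\cdot)\asymp\Psi_t(x,\cdot)$ for $z\in F\cap B(x,\Lambda)$, and the same is true of $J_t$. Hence \eqref{e:nu1} and \eqref{e:nu2} remain valid with $(\mu_x,I)$ in place of $(\nu_x,I_\nu)$. Applying them first in $z$ and then in $z'$, we get
\begin{equation}\label{e:Sigma}
\Sigma(x,y)\asymp I(x)I(y)\Psi_t(x,y)+t^{-1}\big(w(x)I(y)+I(x)w(y)\big)J_t(x-y).
\end{equation}

By Lemma \ref{l:M} and \eqref{e:Pup}, the other terms of \eqref{e:dec} sum to at most $Ce^{-ct}K$. On the other hand, \eqref{e:I} gives $\Sigma\gs\eps^2r^{-d-2\alpha}K$. Since $r\le t^{1/\alpha}$ and $\eps\ge e^{-\alpha t^{1/3}}$, we conclude that $P^n\asymp\Sigma$. For the same reason $e^{-ct}w\ls I$. So Lemma \ref{l:um} gives $u_t\asymp I$ and $m_t\asymp I+w/t$, and \eqref{e:Sigma} becomes \eqref{e:rough}. \qed

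\section{Heat kernel estimates on half-space-like $C^{1,1}$ open sets}\label{s:smooth}

In this section $D$ is $C^{1,1}$ at scale $r_0\le1$, and we prove Theorems \ref{t:exact} and \ref{t:main}. Near each boundary point, $D$ is the region above a Lipschitz graph, with uniform constants. So there is $s_0\in(0,1)$ such that $\rho(x,y)\ls|x-y|$ when $|x-y|\le s_0$.

\begin{lemma}\label{l:BM}
Let $a=0$. For $t>0$ and $x,y\in D$,
$$
t^{-d/2}e^{-Ct-C\rho(x,y)^2/t}\ls\frac{p^0_D(t,x,y)}{\ell_{1\wedge t}(x)\ell_{1\wedge t}(y)}\ls t^{-d/2}e^{-c\rho(x,y)^2/t}.
$$
\end{lemma}

\pf In any open set, $p^0_D(t,x,y)\le C(d)t^{-d/2}e^{-\rho(x,y)^2/(5t)}$. This is the Gaussian upper bound of \cite{Da,Gr}, applied in each component. Let $s=1\wedge t$ and $\zeta=\tau_{B(x,s_0\sqrt s)}\wedge(s/4)$. Then
$$p^0_D(t,x,y)=\E_x\big[p^0_D(t-\zeta,X^0_\zeta,y);\ \zeta<\tau_D\big].$$
On this event $\rho(x,X^0_\zeta)\ls\sqrt s$. Its probability is at most $Cm_s(x)\ls\ell_s(x)$, by the argument for \eqref{e:exit} and Lemma \ref{l:surv}. This inserts the factor $\ell_s(x)$. Repeating the argument at $y$ gives the upper bound.

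For the lower bound let $s\le1$. By Lemmas \ref{l:up} and \ref{l:surv}, there is $\eta>0$ such that $p^0_D(s^2/3,x,\cdot)$ has mass at least $c\ell_{s^2}(x)$ on $\{z\in B(x,s/\eta):\delta_D(z)\ge\eta s\}$. Suppose that $|x-y|\le3s$ and that $s$ is at most a small constant $s_1$. Then points of these sets for $x$ and for $y$ are joined by a curve of length at most $Cs$ that stays at distance at least $cs$ from $D^c$. Hence
$$p^0_D(s^2,x,y)\gs s^{-d}\ell_{s^2}(x)\ell_{s^2}(y).$$
For general $x,y$ with $\rho=\rho(x,y)<\infty$, take $k=\lceil t/s_1^2+4\rho^2/t\rceil$ and $s=\sqrt{t/k}$. There are points $x=z_0,\dots,z_k=y$ in $D$ with $|z_i-z_{i+1}|\le s$. Integrating the local bound over the sets $D\cap B(z_i,s)$ gives $p^0_D(t,x,y)\ge c^ks^{-d}\ell_{s^2}(x)\ell_{s^2}(y)$, which suffices. \qed

For $a\le1$ and $t\ge1$ we keep the notation of Section \ref{s:rough}, and write $P_0$ and $M^0_k$ for the kernels with weight $0$. Lemmas \ref{l:low} and \ref{l:surv}, Proposition \ref{p:duh} and Lemma \ref{l:M}(i) give
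\begin{equation}\label{e:step}
w\asymp1\wedge\delta_D,\qquad|P-P_0|\ls\eps K\ls P,\qquad|M_k-M^0_k|\ls\eps e^{-ck}K.
\end{equation}
Thus $w/\sqrt t\ls\ell_t\ls w$ on $D$, and $\ell_t\asymp w/\sqrt t$ on $S$. Since $M_k^0\le P_0^k$, the geometric mean of the bounds in Lemmas \ref{l:M}(ii) and \ref{l:BM} gives
\begin{equation}\label{e:M0}
M^0_k(x,z)\ls w(x)e^{-ck-c\rho(x,z)^2/k}\ls w(x)e^{-ck-c\rho(x,z)-c\rho(x,z)^2/k}.
\end{equation}

\begin{lemma}\label{l:smooth}
{\rm(i)} $e^{-C\rho_F}\ls\chi\ls e^{-c\rho_F}$.

{\rm(ii)} Let $0\le a\le1$, $t\ge1$ and $\theta=\theta(t)$. Then $I_\nu\ls\theta\ell_t$ on $D$, $I_\nu\asymp\theta\ell_t$ on $S$, and
$$(\chi+\theta)\ell_t\ls u_t\ls(\chi+\theta+e^{-ct})\ell_t,\qquad m_t\asymp(\chi+\theta+t^{-1/2})\ell_t.$$

{\rm(iii)} If $a\ge1$, then $u_t\asymp m_t\asymp\ell_t$ for all $t>0$.
\end{lemma}

\pf Let $x\in S$, let $h(x)=(1\wedge\delta_D(x))\chi(x)$, and put
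$$I^0(x)=\sum_{k\ge1}\int_FM^0_k(x,z)\ell_t(z)dz.$$
After hitting $\{x_d=2\}$, Brownian motion has probability at least $c$ of staying in $\bH_1$ until the next multiple of $\sigma$ and being in $F$ at that time. Its last coordinate, stopped on leaving $\bH$, is a nonnegative martingale. Since $1\le\sqrt t\,\ell_t(z)\le z_d$ on $F$, these two facts give
\begin{equation}\label{e:h}
h(x)\ls\sum_{k\ge1}\int_FM^0_k(x,z)dz\le\sqrt t\,I^0(x)\le2h(x).
\end{equation}

(i) The upper bound follows from \eqref{e:M0} and \eqref{e:h}, since $\rho(x,z)\ge\rho_F(x)\vee|x-z|$ for $z\in F$. If $\rho_F(x)<\infty$, there is a unit ball $B_x\subset F$ on which $\rho(x,\cdot)\le\rho_F(x)+3$. Integrating the lower bound of Lemma \ref{l:BM} over $B_x$ at time $1+\rho_F(x)$ gives the lower bound.

(ii) Let $x\in S$ and $R=\sqrt{t\wedge T}\ge1$. Integrating out the first $d-1$ variables, we find
$$
I_\nu(x)\asymp\eps w(x)\int_1^\infty\Big(1\wedge\frac{\phi(s)}{\sqrt t}\Big)\frac{ds}{s^{1+\alpha}}\asymp\frac{\eps w(x)}{\sqrt t}\Big(\int_1^R\frac{ds}{s^\alpha}+R^{1-\alpha}\Big)\asymp\theta\ell_t(x).
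$$
The truncation at $1$ in $\theta$ is harmless because $\eps R^{2-\alpha}\le1$. By \eqref{e:step} and \eqref{e:I}, $|I-I^0|\ls I_\nu\ls I$. Hence $I\asymp I^0+I_\nu\asymp(\chi+\theta)\ell_t$ on $S$, and Lemma \ref{l:um} gives the bounds on $u_t$ and $m_t$ there.

On $F$ those bounds are \eqref{e:F}. For $x\in F$, the bound on $I_\nu(x)$ follows from the same integral and $\ell_t(z)\le\ell_t(x)+1\wedge(\phi(|x-z|)/\sqrt t)$.

(iii) Here $t_a=\phi(1)^2\ge T$ and $r_{t_a}=1$. Lemma \ref{l:surv} covers $t\le t_a$. Lemmas \ref{l:up} and \ref{l:low} then give $p^a_D(t_a,x,z)\asymp\ell_{t_a}(x)\ell_{t_a}(z)\omega(x-z)$. As in \cite{CT}, the Markov property and \eqref{e:F} yield
$$u_t(x)\asymp\ell_{t_a}(x)u_t(x+2e_d)\asymp\ell_t(x)\qquad(t\ge t_a).$$
Integration in $t$ gives the estimate for $m_t$. \qed

In particular, $m_t\ls\ell_t$ for all $a\ge0$ and $t>0$. So \eqref{e:add} holds in $D$ for every $t\le2T$.

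\bigskip\noindent{\bf Proof of Theorem \ref{t:exact}.} In each case of (i), Lemmas \ref{l:surv} and \ref{l:smooth} give $u_t\gs\ell_t$, so Proposition \ref{p:duh} applies. Part (iii) follows from Theorem \ref{t:rough} and Lemma \ref{l:smooth}(ii), since $e^{-ct}\ls\eps\ls\theta(t)$ for $t\ge t_a$.

We prove (ii). For $t\in[1,N]$ we have, with constants depending on $N$,
\begin{equation}\label{e:bounded}
p_0(t)+p_2(t)\ls K\asymp p_1(t).
\end{equation}
The upper bounds follow from $p_0(s,x,z)\ls\ell_s(x)\ell_s(z)q_s(x-z)$, $\ell_s\ls w/\sqrt s$ and $q_s*\omega\ls\omega$. For the lower bound, \eqref{e:exit} and Lemma \ref{l:surv} show that $p_0(s,x,\cdot)$ has mass at least $cw(x)$ on $B(x,C)$ for all $s\le N$.

If $a$ is bounded away from $0$, then $t_a$ is bounded and $p^a_D(t)\asymp K$ by Lemmas \ref{l:up}--\ref{l:surv}. So we may assume that $a$ is small.

Let $Q_j$ be the sum of all products of $n$ kernels of which $j$ equal $K$ and the others equal $P_0$. Splitting the time integrals gives $p_j(s+s')=\sum_{i=0}^jp_i(s)p_{j-i}(s')$. So \eqref{e:bounded} at time $\sigma$ implies
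$$p_0(t)=Q_0,\qquad p_1(t)\asymp Q_1,\qquad Q_2\ls p_2(t)\ls Q_1+Q_2.$$
It thus suffices to show that $P^n\asymp Q_0+\eps Q_1+\eps^2Q_2$.

By \eqref{e:step} we can write $P=P'+c_1\eps K$, with $c_1>0$, $P'\ge0$ and $|P'-P_0|\ls\eps K$. Expand $P^n$ around $P_0$. Separately, expand $(P'+c_1\eps K)^n$, keep only the terms with exactly one or exactly two factors $K$, and expand each $P'$ around $P_0$. With ${\cal R}=\sum_{j\ge3}(C\eps)^jQ_j$, we obtain
\begin{align}
|P^n-Q_0|&\le C\eps Q_1+C\eps^2Q_2+{\cal R},\label{e:D0}\\
P^n&\ge c_1\eps Q_1-C\eps^2Q_2-{\cal R},\label{e:D1}\\
P^n&\ge c_1^2\eps^2Q_2-{\cal R}.\label{e:D2}
\end{align}
If $n\le2$, then ${\cal R}=0$. Otherwise \eqref{e:Pup} gives $Q_j\le(Cn)^{2j+1}K$. Also
$$Q_2\ge KP_0^{n-2}K\gs t^{-1-d/2}K,$$
as one sees from \eqref{e:F} by restricting both inner variables to $B(x+3e_d,1)$. Since $t\le t_a$, for small $a$ we get ${\cal R}\ls\eps t_a^{8+d/2}\cdot\eps^2Q_2$, and $\eps t_a^{8+d/2}\to0$ as $a\to0$.

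Now \eqref{e:D2}, \eqref{e:D1} and \eqref{e:D0} show in turn that $\eps^2Q_2$, $\eps Q_1$ and $Q_0$ are at most $CP^n$. The upper bound is contained in \eqref{e:D0}. \qed

\noindent{\bf Proof of Theorem \ref{t:main}.} Write $\theta=\theta(t)$ and $\rho=\rho(x,y)$. Suppose first that $a\ge1$ or $t\le1$. Then $A\asymp1$, and the Gaussian terms occur only for $t\le1$, where $\beta\asymp1$. The term $\theta t^{-d/2}e^{-C|x-y|^2/t}$ is controlled by the Gaussian in $\rho$ if $|x-y|\le s_0$, and by $J_t(x-y)$ otherwise. So \eqref{e:simple} and Lemma \ref{l:BM} give the result. From now on $a\le1$ and $t\ge1$.

\medskip{\it Upper bound.} If $t>T$, then $t^{-1/2}\le\eps T^{(1-\alpha)/2}\ls\theta$. So $m_t\ls A\ell_t$ by Lemma \ref{l:smooth}, and Lemma \ref{l:up} applies.

Let $t\le T$. By \eqref{e:M0},
$$
\sum_{k\le n}M^0_k(x,z)\1_F(z)dz\ls\lambda_x(dz):=w(x)e^{-c\rho_F(x)-c|x-z|-c|x-z|^2/t}\1_F(z)dz .
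$$
Since $w(x)\ell_t(z)\ls(1+|x-z|)\ell_t(x)$, we have
\begin{equation}\label{e:lam}
\int\ell_t(z)f(z-y)\lambda_x(dz)\ls e^{-c\rho_F(x)}\ell_t(x)f(x-y)
\end{equation}
for $f=J_t$. The same holds for $f(z)=e^{-c|z|^2/t}$, with a smaller $c$ on the right.

Subtract \eqref{e:dec} for the weight $0$ from \eqref{e:dec} for the weight $a$, changing one factor at a time. Use \eqref{e:step} for the outer factors and \eqref{e:add} for the middle one. The terms with $i+j>n/2$, together with $M_n-M_n^0$, sum to at most $C\eps e^{-ct}K$. By \eqref{e:F}, the other terms sum to at most a constant times
$$
\iint\ell_t(z)\ell_t(z')\Big(\Psi_t(z,z')\,d(\nu_x\otimes\nu_y+\nu_x\otimes\lambda_y+\lambda_x\otimes\nu_y)+J_t(z-z')\,d(\lambda_x\otimes\lambda_y)\Big).
$$
Integrate against $\nu$ first, using Lemma \ref{l:nu} with $I_\nu\ls\theta\ell_t$ and $w/t\ls\ell_t/\sqrt t$. Then use \eqref{e:lam}. The result is at most $C\ell_t(x)\ell_t(y)\sH_c$. So is $\eps e^{-ct}K$, because $\beta\ge e^{-ct}$ and powers of $t$ are absorbed by decreasing $c$.

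It remains to bound $p^0_D$. From \eqref{e:dec} for the weight $0$ and \eqref{e:lam},
$$
p^0_D(t,x,y)\ls e^{-ct}w(x)w(y)+\ell_t(x)\ell_t(y)e^{-c\rho_F(x)-c\rho_F(y)}t^{-d/2}e^{-c|x-y|^2/t}.
$$
If $\rho_F(x)+\rho_F(y)>t$, the second term is absorbed by the first. Otherwise \eqref{e:rho} gives $\rho^2/t\le2|x-y|^2/t+8\rho_F(x)+8\rho_F(y)$. In that case the second term is at most
$$C\ell_t(x)\ell_t(y)\beta(x)\beta(y)t^{-d/2}e^{-c\rho^2/t}.$$
By Lemma \ref{l:BM}, the first term may be replaced by $w(x)w(y)(e^{-ct}\wedge e^{-c\rho^2/t})$, which obeys the same bound.

\medskip{\it Lower bound.} By \eqref{e:step}, $P\gs P_0+\eps K$. Hence $P^k\ge c^k(P_0^k+\eps P_0^{k-1}K)$, and Lemma \ref{l:BM} gives
\begin{equation}\label{e:crude}
P^k(x,y)\gs w(x)w(y)e^{-Ck}\big(e^{-C\rho(x,y)^2/k}+\eps\omega(x-y)\big),\qquad k\ge1.
\end{equation}
For the second term we have integrated over $D\cap B(x,s_0)$. If $t<8$, this proves the lower bound.

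Let $t\ge8$. Call $x$ shallow if $\rho_F(x)+1\le t/8$. All points of $F$ are shallow. For shallow $x$, let $k_x=1\vee\lceil\rho_F(x)\rceil\le n/4$, and let $B_x$ be the ball from the proof of Lemma \ref{l:smooth}(i). By \eqref{e:crude},
$$P^{k_x}(x,z)dz\gs\lambda'_x(dz):=w(x)e^{-C\rho_F(x)}\1_{B_x}(z)dz.$$
Put $\lambda_x'=0$ if $x$ is not shallow. Recall that $P(x,z)dz\gs\nu_x(dz)$. The semigroup property, \eqref{e:F} and Lemma \ref{l:shift}(i) give
$$
P^n(x,y)\gs\iint\ell_t(z)\ell_t(z')\Psi_{t/2}(z,z')\,(\nu_x+\lambda_x')(dz)\,(\nu_y+\lambda_y')(dz').
$$
Integrate against $\nu$ first, by Lemma \ref{l:nu} at time $t/2$. For shallow $x$ and $z\in B_x$ we have $w(x)\ell_t(z)\gs\ell_t(x)$ and $|x-z|^2/t\ls1+\rho_F(x)$. So replacing $z$ by $x$ costs a factor $e^{-C\rho_F(x)}$ and a larger Gaussian constant. Therefore
$$
P^n(x,y)\gs f(x)f(y)h_C(t,x,y)+t^{-1}\big(w(x)f(y)+f(x)w(y)\big)J_t(x-y),
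$$
where $f=I_\nu+b\,\ell_t$, with $b=e^{-C\rho_F}$ at shallow points and $b=0$ elsewhere.

We have $f\gs(b+\theta)\ell_t$ and $f+w/t\gs(b+\theta+t^{-1/2})\ell_t$. On $S$ this follows from Lemma \ref{l:smooth}(ii), and on $F$ from $b=1$. Since $\rho\ge|x-y|$, we have proved the lower bound with $b$ in place of $\beta$.

Finally, define $\beta$ with a large constant $C_1$. Then $\beta\le b+e^{C_1}e^{-C_1t/8}$. As $\theta\ls\eps t$, the terms of $\ell_t(x)\ell_t(y)\sH_{C_1}$ that arise from the last summand total at most
$$C(C_1)\,e^{-C_1t/8}w(x)w(y)\big(e^{-C_1\rho^2/t}+\eps t^2\omega(x-y)\big).$$
For $C_1$ large enough, \eqref{e:crude} with $k=n$ bounds this by a constant times $P^n(x,y)$. \qed

\section{Sharpness of the time threshold}\label{s:sharp}

In this section we show that the power $3$ in the definition of $t_a$ cannot be lowered.

\begin{prop}\label{p:sharp}
Let $d\ge2$. Let $D$ be $\bH$ with the closed $1/4$-neighborhood of $\{x_1\le0,\ x_d=3/4\}$ removed. Put $L=\log(1/a)$, and suppose that $t=t(a)$ satisfies $t\ge L^2$ and $t=o(L^3)$ as $a\to0$. Then there are $x=x(a)$ and $y=y(a)$ in $D$ for which the ratio of the left side of \eqref{e:rough} to the right side tends to infinity.
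\end{prop}

\pf The set $D$ is connected and $C^{1,1}$ at scale $1/4$. With $\kappa=\alpha/20$, put
\begin{gather*}
l=\kappa L,\qquad b=\kappa\sqrt{tL},\qquad x=-le_1+\tfrac14e_d,\qquad y=be_1+3e_d,\\
\Theta=e^{-2\pi l}\,t^{-1-d/2}e^{-b^2/(4t)}.
\end{gather*}
Then $\Theta\ge a^{\alpha/2}t^{-1-d/2}$, so $J_t\le\eps t=o(\Theta)$. Also $t\le T$ for small $a$.

We claim that $p^0_D(t,x,y)\gs\Theta$. Since $D$ is the product of a planar domain and $\R^{d-2}$, we may take $d=2$. Let $\zeta$ be the time at which $X^0$ hits $\{x_1=0\}$. The second coordinate is independent of $\zeta$. It stays in $(0,1/2)$ up to time $s$ with probability comparable to $e^{-4\pi^2s}$. Given this, it ends in $[1/8,3/8]$ with probability at least $1/2$. Hence, for Brownian motion,
$$\P_x(\zeta<\tau_D)\asymp\E_xe^{-4\pi^2\zeta}=e^{-2\pi l},$$
and the part with $\zeta>l$ is $O(e^{-4\pi^2l})$.

So with probability at least $ce^{-2\pi l}$, we have $\zeta\le l$ and the motion is alive in $B(3e_d,1)$ at time $\zeta+1$. For $t-l-1\le s\le t$, the condition $t\ge L^2$ gives $(b+1)^2/(4s)=b^2/(4t)+O(1)$. The claim now follows from the strong Markov property and \eqref{e:F}. By \eqref{e:add}, $p^a_D(t,x,y)\gs\Theta$ as well.

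Brownian motion from $x$ cannot reach $F$ within $D$ before time $\zeta$, so $\chi(x)\ls e^{-2\pi l}$. Both $\theta(t)$ and $e^{-ct}$ are $o(e^{-2\pi l})$. Lemma \ref{l:smooth}(ii) thus gives $u_t(x)\ls e^{-2\pi l}/\sqrt t$ and $u_t(y)\ls1/\sqrt t$. Moreover $\Xi_t(x,y)=1$ and $|x-y|^2\ge b^2+2lb$. So the right side of \eqref{e:rough} is at most
$$C\Theta e^{-lb/(2t)}+C\eps t.$$
This is $o(\Theta)$, because $lb/t=\kappa^2(L^3/t)^{1/2}\to\infty$. \qed

\end{document}
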